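\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{thmu}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\p}{\partial}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\CZ}{\operatorname{CZ}}
\newcommand{\genus}{\operatorname{genus}}
\numberwithin{equation}{section}

\title{Planar Torsion without the Padding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wendl proved that a closed contact $3$-manifold with planar torsion has no contact type embedding into a closed symplectic $4$-manifold, and that its ECH contact invariant vanishes over~$\ZZ$. We give short proofs of both theorems, together with their versions for weak fillings and twisted coefficients. The main step is an explicit deformation which lets us replace the padding of a planar torsion domain by torus-invariant collars. Nonfillability then follows from a symplectic cut, and the vanishing theorem from evaluating the $U$-map at two base points, for which a single holomorphic page suffices. The same deformation shows that planar $1$-torsion implies Giroux torsion.
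\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Summary of results and methods}

Let $M$ be a boundary component of a compact symplectic $4$-manifold $(W,\omega)$, and let $\xi$ be a positive cooriented contact structure on it. One calls $(M,\xi)$ \emph{weakly convex} if $\omega|_\xi>0$, and \emph{strongly convex} if $\omega|_{TM}=d\lambda$ for a contact form $\lambda$ defining~$\xi$. The second condition with the opposite boundary orientation defines a \emph{concave} component. If $M$ is convex and is the whole boundary, then $W$ is a weak or strong \emph{filling}. The basic obstruction is the following.

\begin{thmu}[Gromov and Eliashberg \cite{Gr,El90}, see also \cite{ET}]
If all boundary components of a compact symplectic $4$-manifold are weakly convex, then none of them is overtwisted.
\end{thmu}

In \cite{W10} (see also \cite{W13a}), Wendl introduced \emph{planar torsion}, a common generalization of overtwistedness and Giroux torsion. His two main theorems say that it obstructs contact type embeddings, in particular strong fillings, and that it kills the contact invariant in Embedded Contact Homology (ECH). A planar torsion domain consists of a \emph{planar piece}, fibered by genus zero pages, and a \emph{padding} with arbitrary pages. Much of the work in \cite{W10} is caused by the padding. Its pages are made holomorphic for a stable Hamiltonian structure that is not contact, and a compactness argument, with its own genus bound, transfers their uniqueness to nearby Morse-Bott contact forms. The embedding obstruction requires a second compactness theorem involving multiple covers.

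Simpler proofs of the embedding obstruction were found later. Wendl \cite{W13b} constructed symplectic handles that give a cobordism to an overtwisted manifold, and Lisi, Van Horn-Morris and Wendl \cite{LVW} generalized them to spine removal surgery. Nonseparating embeddings are treated in \cite{W13b} by adapting the holomorphic curve argument of \cite{ABW} in a noncompact manifold. Combined with Echeverria's naturality theorem in monopole Floer homology \cite{Ech} and Taubes' isomorphism \cite{Ta}, the cobordism also gives the vanishing theorem modulo~$2$. The proofs we know of with integer or fully twisted coefficients rely on holomorphic foliations as in \cite{W10}.

We show that the padding can be discarded at the outset. The argument has three parts.
\begin{enumerate}
\item After an isotopy, the planar piece is surrounded by torus-invariant collars in which the contact planes turn past the slope of the pages (\S\ref{sec:thick}). Nothing beyond these collars is used again.
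\item With such collars, a cobordism to an overtwisted manifold is a symplectic cut of the symplectization. A gluing trick reduces nonseparating embeddings, too, to the Gromov-Eliashberg theorem (\S\ref{sec:fill}).
\item The collars confine holomorphic curves by Stokes' theorem. We find an ECH cycle $E$ with $U_yE=\pm\emptyset$ for a base point $y$ in the planar piece and $U_{y'}E=0$ for $y'$ outside the collars. The two maps are chain homotopic, so $\emptyset$ is a boundary (\S\ref{sec:ECH}).
\end{enumerate}
No stable Hamiltonian structures, holomorphic foliations, holomorphic pages of positive genus, Morse-Bott gluing or cobordism maps occur.

Several ingredients are borrowed. For pages with a spare boundary component, (1) is essentially \cite[Lemma~5.3]{BE}. For pages of positive genus we use an explicit perturbation of a fibration in the spirit of Eliashberg and Thurston \cite{ET}, modeled on Giroux's contact forms on $T^3$ \cite{Gi94}. The strategy of (2) is that of Gay \cite{Gay} and Wendl \cite{W13b}. Our cut is a form of their round handle, which Gay also obtained from toric geometry; compare also \cite{MNW}. Chaining together copies of a manifold cut open along a hypersurface is an idea from \cite{ABW}. In (3), the short orbits, the uniqueness of a page by positivity of intersections, and the observation that $\emptyset$ lies in the image of $U$ all come from \cite{W10}. Slicing curves along invariant tori is a standard device, see \cite{HS,CGH}.

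\subsection{Planar torsion and the main theorems}
\label{sec:def}

Throughout, $(M,\xi)$ is a closed connected contact $3$-manifold and $S^1=\RR/\ZZ$. A blown up summed open book is made from ordinary open books by taking contact fiber sums along some pairs of binding circles and blowing up some others. By Giroux's uniqueness theorem \cite{Gi02}, each of these open books may be given a Thurston-Winkelnkemper form \cite{TW}. This leads to the following concrete version of the definitions in \cite{W10}.

A \emph{block} is one of the manifolds
$$
S^1\times\DD,\qquad S^1\times[-1,1]\times S^1,\qquad S^1\times[0,1]\times S^1,
$$
called a \emph{binding}, \emph{interface} or \emph{boundary block} respectively. It has coordinates $(\theta,\rho,\phi)$, where $(\rho,\phi)$ are polar on $\DD$, and a contact form
\begin{equation}\label{eq:block}
f(\rho)\,d\theta+g(\rho)\,d\phi,\qquad f(0)>0,\qquad \rho\, g(\rho)>0\ \text{ for }\rho\ne0 .
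\end{equation}
The contact condition says that the argument of $f+ig$ increases with positive derivative away from a binding circle. Since arguments can be interpolated linearly, the contact structure is determined up to isotopy by its germs along the tori $\{|\rho|=1\}$, which we call \emph{faces}. A \emph{side} is a component of $\{\rho\neq0\}$. Using the involution
\begin{equation}\label{eq:iota}
\iota(\theta,\rho,\phi)=(\theta,-\rho,-\phi),
\end{equation}
we may treat any given side as $\{\rho>0\}$. The torus $\{\rho=0\}$ in an interface block is an \emph{interface torus}.

Next let $Y$ be the mapping torus of a compact connected oriented surface with nonempty boundary, the \emph{page}, with monodromy $\psi$ equal to the identity near the boundary. Write $\phi:Y\to S^1$ for the fibration. Near each boundary torus fix positive coordinates $(\theta,\rho,\phi)$ with $\rho\ge1$, where $\theta$ parametrizes the oriented boundary of the page. A $1$-form $\beta$ on $Y$ is \emph{standard} if it has the form $b(\rho)\,d\theta$ near each boundary torus, and the numbers $b(1)$ are its \emph{boundary values}. It is \emph{Liouville} if in addition $d\phi\wedge d\beta>0$. In that case $d\phi+\epsilon\beta$ is contact for small $\epsilon>0$.

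A \emph{blown up summed open book} is a connected contact manifold obtained from finitely many such mapping tori and blocks by pairing the boundary tori of the former with the faces of the latter, so that coordinates and contact forms match. It is \emph{symmetric} if it has exactly two mapping tori, their pages are diffeomorphic, and every block is an interface block joining one to the other.

\begin{defn}
A \emph{planar piece} is one of the mapping tori, with pages of genus zero, that is not adjacent to a boundary block. \emph{Its interface tori} are those of the adjacent blocks. A \emph{planar $k$-torsion domain} is a nonsymmetric blown up summed open book with at least two mapping tori, one of which is a planar piece with $k+1$ boundary tori. If $(M,\xi)$ contains such a domain, it has \emph{planar $k$-torsion}.
\end{defn}

The following are Theorems 2, 3 and 4 and Corollary 2 of \cite{W10}. The statements on weak fillings and twisted coefficients are given in the refined form indicated there; see also \cite{NW}.

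\begin{thm}\label{thm:fill}
Suppose $(M,\xi)$ contains a planar torsion domain. Then it has no strong filling and no contact type embedding, separating or not, into a closed symplectic $4$-manifold. Nor does it have a weak filling whose symplectic form integrates to zero over each interface torus of a planar piece.
\end{thm}

\begin{thm}\label{thm:ECH}
Suppose $(M,\xi)$ contains a planar torsion domain, and let $G\subset H_2(M)$ be a subgroup containing the classes of the interface tori of a planar piece. Then the ECH contact invariant with coefficients in $\ZZ[H_2(M)/G]$ is zero. In particular it vanishes over $\ZZ$, and it vanishes over $\ZZ[H_2(M)]$ if those tori are nullhomologous.
\end{thm}

Wendl showed that Giroux torsion implies planar $1$-torsion, and left the converse open in \cite{W10}. It comes out of our first step.

\begin{cor}\label{cor:Giroux}
If $(M,\xi)$ has planar $1$-torsion, then it has Giroux torsion.
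\end{cor}

\section{Thickened planar pieces}

\subsection{Technical background}

We collect the general facts on holomorphic curves that will be needed. They are used only for Theorem~\ref{thm:ECH}.

Let $\lambda$ be a contact form with Reeb field $R$. An almost complex structure $J$ on $\RR\times M$ is \emph{compatible} if it is $\RR$-invariant, sends $\p_s$ to $R$, and rotates $\xi$ positively. By a \emph{curve} we mean a connected punctured $J$-holomorphic curve asymptotic to nondegenerate Reeb orbits, other than a cover of a trivial cylinder. Every nonempty open subset of a curve has positive $d\lambda$-area. The total area is the action of the positive ends minus that of the negative ends, so there is always a positive end. Given trivializations $\tau$ of $\xi$ along the orbits,
\begin{equation}\label{eq:index}
\ind(C)=-\chi(C)+2c_\tau(\xi|_C)+\sum_{\text{pos.\ ends}}\CZ_\tau-\sum_{\text{neg.\ ends}}\CZ_\tau .
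\end{equation}

\begin{itemize}
\item[(C1)] \emph{Automatic transversality} \cite{HWZ,Wauto}. Suppose $C$ has genus zero, and either has index $2$ and no end with even Conley-Zehnder index, or has index $1$ and exactly one such end. (These are cases of normal Chern number zero.) Then $C$ is immersed and Fredholm regular, and nonzero elements of the kernel of its normal Cauchy-Riemann operator $D_C$ vanish nowhere.
\item[(C2)] \emph{Intersections} \cite[\S3, \S5.1]{Hu14}. Two distinct somewhere injective curves without negative ends have $Q_\tau([C],[C'])+\ell_\tau(C,C')$ intersections, all counted positively. Here $Q_\tau$ is the relative intersection pairing and $\ell_\tau$ is the total linking number of the ends. If all ends have $\CZ_\tau=1$, then $\ell_\tau\le0$. If the orbit set of $C'$ is nullhomologous, then $Q_\tau$ is unchanged by adding a class in $H_2(M)$ to $[C]$.
\end{itemize}

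\subsection{A thickening theorem}
\label{sec:thick}

Let $Y\subset M$ be one of the mapping tori of a blown up summed open book, with page $\Sigma$. We make two preliminary observations.

First, any deformation of the contact form on $Y$ through contact forms that look like $d\phi+f(\rho)\,d\theta$ near $\p Y$ extends over the adjacent sides. Indeed, the contact structure on a side is given by the function $f/g:(0,1]\to\RR$, which decreases from $+\infty$. It can be adjusted away from $\rho=0$ to have any germ with negative derivative at $\rho=1$. By Gray's theorem, this changes $\xi$ only by an isotopy of $M$. As Liouville forms make up a convex set, we may in particular choose $\beta$ and the small number $\epsilon$ as we please.

Second, let $\kappa_\phi$ be a smooth family of $2$-forms on the pages, vanishing near $\p Y$, and let $b_j$ be numbers, one for each boundary torus, with
\begin{equation}\label{eq:sum}
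\sum_j b_j+\int_\Sigma\kappa_\phi>0\qquad\text{for all }\phi .
\end{equation}
Then there is a standard $\beta$ with boundary values $b_j$ such that $\kappa_\phi+d\beta>0$ on every page. To see this on one page, take an area form $\omega$ of total area \eqref{eq:sum} that equals $d\theta\wedge d\rho$ near $\p\Sigma$. By de Rham's theorem with compact supports, $\omega-\kappa_\phi$ has a primitive equal to $(b_j+1-\rho)\,d\theta$ near the $j$th boundary circle. This primitive also works on nearby pages, and a partition of unity in $\phi$ gives~$\beta$.

\begin{lemma}\label{lem:thick}
Let $A$ be a union of components of $\p Y$. If $A\ne\p Y$, or if $\Sigma$ has positive genus, then the contact form on $Y$ can be deformed as above so that $f<0$ along $A$.
\end{lemma}

\begin{proof}
If $A\neq\p Y$, apply \eqref{eq:sum} with $\kappa_\phi=0$, taking $b_j$ negative on $A$ and large elsewhere.

Now let $\Sigma$ have positive genus. On closed $1$-forms with compact support in the interior of $\Sigma$, the pairing $\langle x,y\rangle=\int_\Sigma x\wedge y$ is then not identically zero. We claim that there is a smooth path $\eta_\phi$ of such forms with
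$$
\eta_{\phi+1}=\psi^*\eta_\phi,\qquad \langle\dot\eta_\phi,\eta_\phi\rangle>0 .
$$
Along the ellipse $\eta=x\cos t+y\sin t$ we have $\langle\dot\eta,\eta\rangle=-\langle x,y\rangle$. So if $\langle x,y\rangle\ne0$, one of its two arcs from $x$ to $y$ satisfies the inequality. Pick $x$ outside the kernel of the pairing, and $y$ pairing nontrivially with both $x$ and $\psi^*x$. Follow such arcs from $x$ to $y$ to $\psi^*x$, extend equivariantly, and mollify in $\phi$. The inequality survives because it is open and is linear in $\dot\eta$. This proves the claim.

The path defines a $1$-form $\eta$ on $Y$, vanishing near $\p Y$, with
$$
d\phi\wedge d\eta=0,\qquad \eta\wedge d\eta=d\phi\wedge\kappa_\phi,\qquad \kappa_\phi:=\dot\eta_\phi\wedge\eta_\phi .
$$
Since $\int_\Sigma\kappa_\phi>0$, condition \eqref{eq:sum} holds for small \emph{negative} numbers $b_j$. Let $\beta_1$ be the resulting standard form and $\beta_0$ a Liouville form. For $t\in[0,1]$ put
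$$
\alpha_t=d\phi+\epsilon t\,\eta+\epsilon^2\big(t^2\beta_1+(1-t^2)\beta_0\big).
$$
Then
$$
\alpha_t\wedge d\alpha_t=\epsilon^2\,d\phi\wedge\big(t^2(\kappa_\phi+d\beta_1)+(1-t^2)\,d\beta_0\big)+O(\epsilon^3),
$$
which is positive for all $t$ if $\epsilon$ is small. The path starts at $d\phi+\epsilon^2\beta_0$ and ends at a form with $f=\epsilon^2b_j<0$ on each boundary torus.
\end{proof}

\begin{prop}\label{prop:thick}
In the situation of Theorem~\ref{thm:ECH}, consider the planar pieces of the domain whose interface tori have classes in $G$, and let $Y$ be one with the fewest boundary tori. Let $V_1,\dots,V_n$ be the adjacent blocks, and
$$
N=Y\cup V_1\cup\dots\cup V_n .
$$
Then $\p N\neq\emptyset$, and after an isotopy of $\xi$ we have $f<0$ along $\p N$. The form $d\phi+\epsilon\beta$ on $Y$ can still be chosen freely.
\end{prop}

\begin{proof}
The domain is connected and has a second mapping torus, so $\p N\ne\emptyset$. Let $Y'$ be a mapping torus that meets $\p N$. Suppose its pages have genus zero and $\p Y'\subset\p N$. Then $Y'$ is a planar piece whose interface tori are among those of $Y$. By minimality it has at least as many boundary tori as $Y$, so every $V_i$ joins $Y$ to $Y'$ and the domain is symmetric, contrary to its definition. Hence Lemma~\ref{lem:thick} applies to each such $Y'$ with $A=\p Y'\cap\p N$. These deformations do not affect $Y$ or the sides adjacent to it.
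\end{proof}

We keep this notation from now on. Let $P=\{\phi=0\}\subset Y$ be a page, let $k+1$ be the number of its boundary circles, and let $m_i\in\{1,2\}$ be the number of faces of $V_i$ glued to $Y$, so that $\sum m_i=k+1$. Number the blocks so that $V_1$ meets $\p N$.

\subsection{Confinement and existence of holomorphic curves}

\subsubsection*{The contact form}
Choose a complex structure $j_0$ on $P$ and a strictly subharmonic function $a_0$ that vanishes on $\p P$. Then $\beta_P=-da_0\circ j_0$ has $d\beta_P>0$, and it is positive on $\p P$ by Hopf's lemma. Its Liouville flow gives collar coordinates in which $\beta_P=b_je^{1-\rho}d\theta$. After applying a diffeomorphism of $P$ and rescaling $a_0$, we may assume that these are our fixed coordinates and that $0<b_j<1$. Interpolating between $\beta_P$ and $\psi^*\beta_P$ extends $\beta_P$ to a Liouville form $\beta$ on $Y$.

For small $\epsilon>0$ we define a contact form $\lambda$. Outside $N$ it is the form from Proposition~\ref{prop:thick}, extended over $M$ and independent of $\epsilon$. On $Y$ it is $d\phi+\epsilon\beta$. On each $V_i$ it is $f\,d\theta+g\,d\phi$, where:
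\begin{itemize}
\item $g(\rho)$ is nondecreasing and independent of $\epsilon$. It equals $\pm1$ for $|\rho|\ge\frac12$. On a binding block it equals $\rho^2$ for $\rho\le\frac14$. On an interface block it is odd and equals $\rho$ for $|\rho|\le\frac14$.
\item For $|\rho|\le\frac34$ we have $f=\epsilon F$, with $F=2-\rho^2$ on a binding block and
$$
F=2-\rho^2+\delta\,\zeta(\rho)\cos2\pi\phi
$$
on an interface block. Here $\zeta$ is an even cutoff, equal to $1$ near $0$ and supported in $|\rho|<\frac18$, and $\delta\in(0,1)$ is fixed so small that $\rho F_\rho<0$ for $\rho\neq0$.
\item For $|\rho|\ge\frac34$, $f$ depends only on $\rho$, satisfies $\rho f'<0$, and matches the adjacent form. This is possible because $f>\epsilon$ at $|\rho|=\frac34$, while the values required at the faces are less than $\epsilon$.
\end{itemize}
Shrinking $\delta$ to zero deforms $\lambda$ through contact forms to one of type \eqref{eq:block}, so we may take $\xi=\ker\lambda$. For $|\rho|\le\frac34$ the Reeb field is
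\begin{equation}\label{eq:Reeb}
R=\frac{\epsilon^{-1}g'\,\p_\theta+F_\phi\,\p_\rho-F_\rho\,\p_\phi}{Fg'-gF_\rho}.
\end{equation}
Its projection to the $(\rho,\phi)$-surface does not depend on $\epsilon$, and vanishes exactly at the critical points of $F$. The maximum of $F$ gives an elliptic orbit $e_i\subset V_i$. In an interface block, the saddle $(0,\frac12)$ gives a hyperbolic orbit $h_i$. Their actions lie between $\epsilon$ and $3\epsilon$. Trivialize $\xi$ along them by the coordinates of the surface, using Cartesian coordinates on $\DD$. Then the rotation number of $e_i$ is a fixed positive multiple of $\epsilon$, and all covers of $h_i$ have $\CZ_\tau=0$.

All other simple orbits have action bounded below independently of $\epsilon$. For $|\rho|\le\frac34$, they project to nonconstant periodic orbits of a fixed smooth vector field on a compact surface. For $|\rho|\ge\frac34$ we have $R=\pm\p_\phi$. On $Y$ we have $d\phi(R)\to1$ as $\epsilon\to0$, and outside $N$ the form is fixed. Set
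$$
E=e_1^{m_1}\cdots e_n^{m_n},\qquad L=3(k+1)\epsilon .
$$
The orbit set $E$ has action less than $L$. For small $\epsilon$, every orbit of action less than $L$ covers some $e_i$ or $h_i$, and in the first case it has rotation number in $(0,\frac12)$, hence $\CZ_\tau=1$.

\subsubsection*{Confinement}

\begin{lemma}\label{lem:confine}
If $\epsilon$ is small enough, the following holds for every compatible $J$. A curve $C$ whose positive ends form part of $E$ lies in $\RR\times N$, and either
\begin{enumerate}
\item[(a)] its positive ends form all of $E$ and it has no negative ends, or
\item[(b)] it lies over the region $\{|\rho|\le\frac18\}$ of one interface block, and its positive and negative ends have the same total multiplicity.
\end{enumerate}
\end{lemma}

\begin{proof}
The area of $C$ is less than $L$, and all its ends cover orbits $e_i$ or $h_i$. Fix a side of some $V_i$. For a regular value $r>\frac18$, orient the compact slice $C\cap\{\rho=r\}$ as boundary of $C\cap\{\rho\ge r\}$. The integrals $p,q\in\ZZ$ of $d\theta$ and $d\phi$ over the slice do not depend on $r$. By Stokes' theorem, for $\frac18\le r<r'\le1$ the area of $C\cap\{r<\rho<r'\}$ is
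\begin{equation}\label{eq:area}
p\,\big(f(r)-f(r')\big)+q\,\big(g(r)-g(r')\big)\in[0,L).
\end{equation}
The interval $(\frac12,\frac34)$ gives $0\le p<10(k+1)$. The interval $(\frac14,\frac12)$ then gives $|q|=O(\epsilon)$, so $q=0$. Thus if $p=0$, the curve misses $\{\frac18<\rho<1\}$ altogether. On a side adjacent to $\p N$, the interval $(\frac34,1)$ gives $p\,|f(1)|<L$, where $f(1)<0$ is independent of $\epsilon$. So $p=0$ on such sides, and $C\subset\RR\times N$.

Let $p_0,\dots,p_k$ be the values of $p$ on the sides adjacent to $Y$. The part of $C$ between the corresponding slices shows that $\sum p_j[\p_jP]=0$ in $H_1(Y)$. As $P$ is planar, $H_1(P)$ is generated by the boundary circles, so the monodromy acts trivially on it and it injects into $H_1(Y)$. Hence all $p_j$ equal one integer $d\ge0$.

Let $m_i^\pm$ be the total multiplicities of the positive and negative ends of $C$ in $V_i$. Stokes' theorem for the closed form $d\theta$ on $V_i$ gives
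$$
m_i^+-m_i^-=d\,m_i,\qquad\text{while}\qquad m_i^+\le m_i .
$$
If $d>0$, this forces (a). If $d=0$, then $C$ is trapped over $\{|\rho|\le\frac18\}$ in a single block. In a binding block it would have area zero, so (b) holds.
\end{proof}

We fix such an $\epsilon$ for the rest of the paper.

\subsubsection*{One holomorphic page}
Extend $P$ by the annuli $\{\phi=0\}$ in the adjacent sides. This gives an embedded open surface $\dot P$ with $d\lambda|_{\dot P}>0$, bounded by $E$.

\begin{lemma}\label{lem:page}
For some compatible $J_0$, the surface $\dot P$ lifts to a $J_0$-holomorphic curve $u$ with $m_i$ simple positive ends at each $e_i$ and no other ends. It satisfies
$$
c_\tau(\xi|_u)=1-k,\qquad \ind(u)=2,\qquad Q_\tau([u],[u])=0 .
$$
\end{lemma}

\begin{proof}
Extend $a_0$ to $a:\dot P\to\RR$ so that on each added annulus $\rho\,\p_\rho a<0$, with $a=-\log|\rho|$ near $\rho=0$. On these annuli $\lambda$ restricts to $f\,d\theta$ with $f>0$, so $da\wedge\lambda>0$. There is therefore a unique complex structure $j$ on $\dot P$ that extends $j_0$ and satisfies
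$$
\lambda|_{\dot P}=-da\circ j .
$$
The projection $\pi:T\dot P\to\xi$ along $R$ is an orientation preserving isomorphism, and we define $J_0\pi=\pi j$ along $\dot P$. These two identities are precisely the Cauchy-Riemann equations for $u(z)=(a(z),z)$. Near $\rho=0$ we have $j\p_\theta=f\rho\,\p_\rho$. So each end is conformally a puncture, and
$$
J_0(\rho^{-1}\pi\p_\theta)=f\,\p_\rho .
$$
Since $\pi\p_\theta$ vanishes on $e_i$, the field $\rho^{-1}\pi\p_\theta$ extends smoothly across $\rho=0$ in the annulus, with $d\lambda(\rho^{-1}\pi\p_\theta,\p_\rho)=2\epsilon>0$. Thus $J_0$ extends smoothly to the closure of $\dot P$, also where two ends meet at the same orbit, and then to all of $M$.

Under $\pi$, the trivialization $\tau$ corresponds to $\p_\rho$ at the ends. Hence $c_\tau=\chi(P)=1-k$, and \eqref{eq:index} gives $\ind(u)=2$. Finally, $u$ is disjoint from its $\RR$-translates. At any large height, the ends of $u$ and of a translate are circles with constant $(\rho,\phi)$, so their linking number is zero. By (C2), $Q_\tau([u],[u])=0$.
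\end{proof}

\section{Proofs of the main results}

\subsection{Nonfillability}
\label{sec:fill}

Besides the Gromov-Eliashberg theorem, we use two standard facts. They are needed only for the statement about embeddings.
\begin{itemize}
\item[(F1)] A weakly convex boundary component on which $\omega$ is exact can be made strongly convex by attaching a collar \cite[Prop.~4.1]{El04}.
\item[(F2)] Any closed connected contact $3$-manifold can be obtained from any closed connected overtwisted one by attaching Weinstein handles \cite{EH}. Such handles can be attached to weakly convex boundaries, and they preserve both weak and strong convexity \cite[Ch.~6]{Gei}.
\end{itemize}

\begin{lemma}\label{lem:cut}
Let $\lambda$ be a contact form on $M$, and let $V\subset M$ be a disjoint union of binding and interface blocks on which $\lambda$ has the form \eqref{eq:block}, with $f<0$ on $\p V$. For small $\mu>0$, form $M'$ by deleting $V\cap\{f>\mu\}$ and collapsing the $\theta$-circles in $V\cap\{f=\mu\}$. Then there is a compact symplectic manifold with concave boundary $(M,\xi)$ and weakly convex boundary $(M',\xi')$, where $\xi'=\xi$ outside $V$.
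\end{lemma}

\begin{proof}
The contact condition makes $0$, and hence $\mu$, a regular value of $f$. Fix $c>\max f$ and define $s_1$ by $e^{s_1}\mu=c$. In the symplectic manifold $([0,s_1]\times M,d(e^s\lambda))$, the function $H=e^sf$ generates the free circle action $\p_\theta$ on $[0,s_1]\times V$. The set $\{H\ge c\}$ avoids both $\{0\}\times M$ and $[0,s_1]\times\p V$. So we can form Lerman's symplectic cut \cite{Le95}, deleting $\{H>c\}$ and collapsing the orbits in $\{H=c\}$.

Near the collapsed circles at the top, $s$, $\phi$ and $z=\sqrt{c-H}\,e^{2\pi i\theta}$ are smooth coordinates. The top boundary is thus $M'$, and the symplectic form restricts to $e^{s_1}d\lambda$ there. Fix a function $\sigma(\rho)$ on $V$ that equals $1$ near $\{f\ge0\}$ and $0$ near $\p V$, and put
$$
\lambda'=\lambda-\mu\sigma\,d\theta .
$$
Near $z=0$ this equals $-e^{-s_1}|z|^2d\theta+g\,d\phi$, which is smooth on $M'$. Both $\lambda'\wedge d\lambda'$ and $\lambda'\wedge d\lambda$ are of the form $(1+O(\mu))\,\lambda\wedge d\lambda$. Moreover $\lambda\wedge d\lambda$ descends to a volume form on $M'$, since $d\rho$ is a nonvanishing multiple of $d|z|^2$ near $z=0$. So $\xi'=\ker\lambda'$ is contact and weakly convex.
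\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fill}]
\textsl{Step 1: Strong fillings.} Apply Proposition~\ref{prop:thick} with $G=H_2(M)$. By \eqref{eq:sum}, we can give $Y$ a Liouville form whose boundary values are all negative, except the one at $V_1$. Then $f<0$ on every face of $V=V_2\cup\dots\cup V_n$, and we apply Lemma~\ref{lem:cut}.

In $M'$, the annuli $\{\phi=0\}$ in $V$ that adjoin $P$ have become disks. They cap off all but one boundary circle of $P$. Continue the resulting disk through $V_1$ along $\{\phi=0\}$, up to the circle where $f=0$ on the side adjacent to $\p N$. Along that circle $\xi'=\ker d\phi$ is tangent to the disk, so the disk is overtwisted. Gluing this cobordism to a strong filling of $M$ would contradict the Gromov-Eliashberg theorem.

\textsl{Step 2: Weak fillings.} Given a weak filling $(W,\omega)$ as in the statement, let $G$ instead be the kernel of $[\omega]$ on $H_2(M)$, and choose $\lambda$ as in Step~1. Then $\omega_M=\omega|_{TM}$ is exact near $V$, so $\Omega=\omega_M+d\nu$ vanishes near $V$ for some $1$-form $\nu$. Attach to $W$ the collar $[0,\infty)\times M$ with the form $\omega_M+d(t\lambda+\zeta(t)\nu)$, where $\zeta$ rises slowly from $0$ to $1$, starting at a large value of $t$. Its square is
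$$
2\,dt\wedge(\lambda+\zeta'\nu)\wedge(\omega_M+\zeta\,d\nu+t\,d\lambda)>0 .
$$
For large $t=e^s$ the form is $\Omega+d(e^s\lambda)$. The cut of Step~1 can be made in this region by taking $c$ large. The top boundary carries the form $\Omega+e^{s_1}d\lambda$, which is positive on $\xi'$ for large $s_1$, and we get the same contradiction.

\textsl{Step 3: A cobordism from $M$ back to itself.} Give $S^1\times[-2\pi,\frac{5\pi}2]\times S^1$ the form $\cos r\,d\theta+\sin r\,d\phi$. Collapsing the $\phi$-circles at $r=-2\pi$ and the $\theta$-circles at $r=\frac{5\pi}2$ gives a contact $3$-sphere $S$, see \cite{Le01}. Lemma~\ref{lem:cut} applies to the block $\{|r|\le\frac{3\pi}4\}$ and splits $S$ into a sphere $S_-$ and a second component $S_+$. These contain the overtwisted disks $\{\theta=0,\ r\le-\pi\}$ and $\{\phi=0,\ r\ge\frac{3\pi}2\}$ respectively.

Start with the cobordism of Step~1. Turn its overtwisted boundary component into $S$ by (F2), make it strongly convex by (F1), and attach the cobordism to $S_-\sqcup S_+$. Then make $S_-$ strongly convex and turn it into $(M,\xi)$. The result is a compact symplectic manifold $Z$ with a concave boundary $(M,\lambda_-)$, a strongly convex boundary $(M,\lambda_+)$, and further weakly convex components, among them the overtwisted $S_+$. Here $\ker\lambda_\pm=\xi$.

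\textsl{Step 4: Embeddings.} Suppose $(M,\xi)$ is a contact type hypersurface in a closed symplectic manifold. Removing a thin open Liouville collar leaves a compact manifold with concave boundary $(M,\lambda)$ and strongly convex boundary $(M,c\lambda)$, for some contact form $\lambda$ and constant $0<c<1$. Glue $m$ copies of it in a chain, with symplectic forms scaled by $1,c,\dots,c^{m-1}$. The chain has concave boundary $(M,\lambda)$ and convex boundary $(M,c^m\lambda)$.

Rescale $Z$ so that $\lambda_+<\lambda$, and then choose $m$ with $c^m\lambda<\lambda_-$. The regions of the symplectization between these two pairs of forms join $Z$ and the chain into a ring. This compact symplectic manifold has only weakly convex boundary components, and one of them is $S_+$. That contradicts the Gromov-Eliashberg theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Giroux}]
Overtwisted manifolds have Giroux torsion by \cite{El89}, so assume $\xi$ is tight. Apply Proposition~\ref{prop:thick} with $G=H_2(M)$, so that $k\le1$. If $k=0$, Step~1 above finds an overtwisted disk in $M$ itself. So $P$ is an annulus, and $N=V_1\cup Y\cup V_2$ is a solid or thickened torus. The torus action on the blocks extends over $Y$, and averaging $\beta$ makes the contact form $\lambda$ on $N$ invariant. The contact planes then turn monotonically from one orbit torus to the next.

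Let $v$ be the generator of the action that equals $\p_\theta$ on $V_1$, and hence $-\p_\theta$ on $V_2$. The function $\lambda(v)$ is negative on $\p N\cap V_1$, positive at the center of $V_1$, and negative at the center of $V_2$. Between consecutive zeros the planes make a half turn. If $V_2$ were a binding block, they would turn by more than $\pi$ starting from its core, and a meridional disk would be overtwisted. So $V_2$ meets $\p N$, where $\lambda(v)$ is positive again. This gives three zeros, hence a full turn, which is a Giroux torsion domain.
\end{proof}

\subsection{Embedded Contact Homology}
\label{sec:ECH}

\subsubsection{Review of the differential and the $U$-map}

We need only nullhomologous orbit sets. With coefficients in $\ZZ[H_2(M)/G]$, a generator is such an orbit set, with hyperbolic orbits of multiplicity one, together with a relative homology class modulo $G$ of $2$-chains bounding it \cite[\S11]{HS}. The contact invariant is the class of the empty set $\emptyset$ with the zero chain. By \cite{Ta}, it may be computed with any nondegenerate contact form and generic $J$. The ECH index $I$ of a holomorphic current depends only on its relative homology class, and adding $A\in H_2(M)$ to that class changes $I$ by $\langle c_1(\xi),A\rangle$. For a current from $\prod\gamma_i^{m_i}$ to $\emptyset$,
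\begin{equation}\label{eq:I}
I=c_\tau+Q_\tau+\sum_i\sum_{l=1}^{m_i}\CZ_\tau(\gamma_i^l).
\end{equation}
For generic $J$ the following hold.
\begin{itemize}
\item[(E1)] The differential counts currents with $I=1$ modulo translation. Each consists of trivial cylinders and one embedded curve $C$ of index $1$, and its sign is that of $C$ \cite[\S2]{HTw}. This sign compares the translation vector in $\ker D_C$ with a coherent orientation of $\det D_C$. The latter depends only on the operator with its trivializations at the ends, and varies continuously with it \cite[\S9]{HTg}. By the partition conditions \cite[Thm.~4.15]{Hu09}, $C$ has no doubly covered positive end at an elliptic orbit with rotation number in $(0,\frac12)$.
\item[(E2)] For $y\in M$ not on a closed orbit, $U_y$ counts with signs the currents with $I=2$ through $(0,y)$. For two such points, $U_y-U_{y'}=\p K+K\p$ for some homomorphism $K$ \cite[\S2.5]{HTw}. This identity holds in each relative homology class separately, and so also with twisted coefficients \cite[\S12]{HS}.
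\item[(E3)] On generators of action less than $L$, these constructions involve only the orbits of action less than $L$, and only those need be nondegenerate \cite[\S1.2]{HTc}. This subcomplex is unchanged by a sufficiently small perturbation to globally nondegenerate generic data. So the contact invariant vanishes if $\emptyset$ is a boundary in it.
\end{itemize}

\subsubsection{Proof of the vanishing theorem}

We use the contact form $\lambda$ of Lemma~\ref{lem:confine}, and make $E$ a generator by giving it the class of the page $u$.

\begin{lemma}\label{lem:cycle}
For generic $J$ we have $\p E=0$.
\end{lemma}

\begin{proof}
Let $C$ be the curve of index $1$ in a current counted by $\p E$. In case (a) of Lemma~\ref{lem:confine}, all ends have $\CZ_\tau=1$ and the index \eqref{eq:index} is even. So we are in case (b), in some interface block $V_i$. There $\p_\rho$ trivializes $\xi$, so $c_\tau=0$. If $C$ has $n_+$ positive ends, and $n_h$ negative ends at covers of $h_i$, then
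$$
1=\ind(C)=2\genus(C)-2+2n_++n_h .
$$
Thus $C$ has genus zero and $n_+=n_h=1$. The positive end has multiplicity at most $m_i\le2$, so it is simple by (E1). Since multiplicities balance, $C$ is a cylinder from $e_i$ to $h_i$.

All cylinders from $e_i$ to $h_i$ fall under case (b), so their classes differ by multiples of the interface torus. That torus lies in $G$, and $c_1(\xi)$ vanishes on it. After adding trivial cylinders, they therefore all have the same ECH index and lead to the same generator. It remains to show that their signed count $n(J)$ is zero.

For every compatible $J$, generic or not, these cylinders have index $1$ and are regular by (C1). Modulo translation they form a compact set, also as $J$ varies along a path. Indeed, a limit building \cite{BEHWZ} lies over $V_i$, so $d\theta$ integrates to $1$ over the orbits between any two levels. These orbits thus consist of $e_i$ or $h_i$ alone, and since action decreases, there is just one nontrivial level. Hence $n(J)$ is constant along paths of compatible structures.

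The involution $\iota$ of \eqref{eq:iota} preserves $\lambda$ on $\{|\rho|\le\frac34\}$. It fixes $e_i$ and $h_i$ pointwise and acts by $-1$ on $\xi$ along them. Choose a compatible $J'$ equal to $\iota_*J$ over $\{|\rho|\le\frac12\}$. It agrees with $J$ along both orbits and can be joined to $J$ by a path that is constant there, so $n(J')=n(J)$.

On the other hand, $C\mapsto\iota C$ is a bijection from $J$-cylinders to $J'$-cylinders, and it reverses signs. To see this, consider the map $-d\iota$ between their normal bundles. It intertwines $D_C$ with $D_{\iota C}$ and is the identity at both ends, so it preserves the coherent orientations. But it sends the translation vector of $C$ to minus that of $\iota C$. Therefore $n(J')=-n(J)$, and $n(J)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ECH}]
Choose $y$ in the interior of $P$ and $y'\notin N$. Translate the curve $u$ of Lemma~\ref{lem:page} so that it passes through $(0,y)$. By (C1) it is regular, and evaluation at that point maps the two-dimensional space $\ker D_u$ isomorphically onto the normal plane. By the implicit function theorem, for every $J$ near $J_0$ there is a $J$-holomorphic curve $u_J$ through $(0,y)$ in the class $[u]$. Fix a generic such $J$. By \eqref{eq:I},
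$$
I(u_J)=(1-k)+0+(k+1)=2 .
$$

Consider any current counted by $U_yE$, and let $C$ be its somewhere injective component through $(0,y)$. As $C$ meets $\RR\times Y$, it falls under case (a) of Lemma~\ref{lem:confine}. It uses up all of $E$, and so it is the whole current. If $C\ne u_J$, then by (C2) the number of intersections of these two curves is at most
$$
Q_\tau([C],[u])=Q_\tau([u],[u])=0,
$$
although both contain $(0,y)$. Hence $C=u_J$, and $U_yE=\pm\emptyset$.

By Lemma~\ref{lem:confine}, no current with positive orbit set $E$ passes through $(0,y')$, so $U_{y'}E=0$. Now (E2) and Lemma~\ref{lem:cycle} give
$$
\pm\emptyset=U_yE-U_{y'}E=\p KE+K\p E=\p(KE),
$$
and the contact invariant vanishes by (E3).
\end{proof}

\begin{thebibliography}{BEHWZ}

\bibitem[ABW]{ABW} P.~Albers, B.~Bramham and C.~Wendl, \emph{On nonseparating contact hypersurfaces in symplectic $4$-manifolds}, Algebr. Geom. Topol. \textbf{10} (2010).

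\bibitem[BE]{BE} J.~A. Baldwin and J.~B. Etnyre, \emph{Admissible transverse surgery does not preserve tightness}, Math. Ann. \textbf{357} (2013).

\bibitem[BEHWZ]{BEHWZ} F.~Bourgeois, Y.~Eliashberg, H.~Hofer, K.~Wysocki and E.~Zehnder, \emph{Compactness results in symplectic field theory}, Geom. Topol. \textbf{7} (2003).

\bibitem[CGH]{CGH} V.~Colin, P.~Ghiggini and K.~Honda, \emph{Embedded contact homology and open book decompositions}, arXiv:1008.2734.

\bibitem[Ech]{Ech} M.~Echeverria, \emph{Naturality of the contact invariant in monopole Floer homology under strong symplectic cobordisms}, Algebr. Geom. Topol. \textbf{20} (2020).

\bibitem[El89]{El89} Y.~Eliashberg, \emph{Classification of overtwisted contact structures on $3$-manifolds}, Invent. Math. \textbf{98} (1989).

\bibitem[El90]{El90} Y.~Eliashberg, \emph{Filling by holomorphic discs and its applications}, Geometry of low-dimensional manifolds 2, London Math. Soc. Lecture Note Ser. 151, 1990.

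\bibitem[El04]{El04} Y.~Eliashberg, \emph{A few remarks about symplectic filling}, Geom. Topol. \textbf{8} (2004).

\bibitem[ET]{ET} Y.~Eliashberg and W.~Thurston, \emph{Confoliations}, Univ. Lecture Ser. 13, Amer. Math. Soc., 1998.

\bibitem[EH]{EH} J.~B. Etnyre and K.~Honda, \emph{On symplectic cobordisms}, Math. Ann. \textbf{323} (2002).

\bibitem[Gay]{Gay} D.~T. Gay, \emph{Four-dimensional symplectic cobordisms containing three-handles}, Geom. Topol. \textbf{10} (2006).

\bibitem[Gei]{Gei} H.~Geiges, \emph{An introduction to contact topology}, Cambridge Univ. Press, 2008.

\bibitem[Gi94]{Gi94} E.~Giroux, \emph{Une structure de contact, m\^eme tendue, est plus ou moins tordue}, Ann. Sci. \'Ecole Norm. Sup. \textbf{27} (1994).

\bibitem[Gi02]{Gi02} E.~Giroux, \emph{G\'eom\'etrie de contact: de la dimension trois vers les dimensions sup\'erieures}, Proc. ICM (Beijing, 2002), Vol.~II.

\bibitem[Gr]{Gr} M.~Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. \textbf{82} (1985).

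\bibitem[HWZ]{HWZ} H.~Hofer, K.~Wysocki and E.~Zehnder, \emph{Properties of pseudo-holomorphic curves in symplectisations II}, Geom. Funct. Anal. \textbf{5} (1995).

\bibitem[Hu09]{Hu09} M.~Hutchings, \emph{The embedded contact homology index revisited}, CRM Proc. Lecture Notes 49, 2009.

\bibitem[Hu14]{Hu14} M.~Hutchings, \emph{Lecture notes on embedded contact homology}, Contact and symplectic topology, Bolyai Soc. Math. Stud. 26, 2014.

\bibitem[HS]{HS} M.~Hutchings and M.~Sullivan, \emph{Rounding corners of polygons and the embedded contact homology of $T^3$}, Geom. Topol. \textbf{10} (2006).

\bibitem[HT09a]{HTg} M.~Hutchings and C.~H. Taubes, \emph{Gluing pseudoholomorphic curves along branched covered cylinders II}, J. Symplectic Geom. \textbf{7} (2009).

\bibitem[HT09b]{HTw} M.~Hutchings and C.~H. Taubes, \emph{The Weinstein conjecture for stable Hamiltonian structures}, Geom. Topol. \textbf{13} (2009).

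\bibitem[HT13]{HTc} M.~Hutchings and C.~H. Taubes, \emph{Proof of the Arnold chord conjecture in three dimensions II}, Geom. Topol. \textbf{17} (2013).

\bibitem[Le95]{Le95} E.~Lerman, \emph{Symplectic cuts}, Math. Res. Lett. \textbf{2} (1995).

\bibitem[Le01]{Le01} E.~Lerman, \emph{Contact cuts}, Israel J. Math. \textbf{124} (2001).

\bibitem[LVW]{LVW} S.~Lisi, J.~Van Horn-Morris and C.~Wendl, \emph{On symplectic fillings of spinal open book decompositions I: Geometric constructions}, arXiv:1810.12017.

\bibitem[MNW]{MNW} P.~Massot, K.~Niederkr\"uger and C.~Wendl, \emph{Weak and strong fillability of higher dimensional contact manifolds}, Invent. Math. \textbf{192} (2013).

\bibitem[NW]{NW} K.~Niederkr\"uger and C.~Wendl, \emph{Weak symplectic fillings and holomorphic curves}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{44} (2011).

\bibitem[Ta]{Ta} C.~H. Taubes, \emph{Embedded contact homology and Seiberg-Witten Floer cohomology I--V}, Geom. Topol. \textbf{14} (2010).

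\bibitem[TW]{TW} W.~P. Thurston and H.~E. Winkelnkemper, \emph{On the existence of contact forms}, Proc. Amer. Math. Soc. \textbf{52} (1975).

\bibitem[W10a]{W10} C.~Wendl, \emph{Holomorphic curves in blown up open books}, arXiv:1001.4109.

\bibitem[W10b]{Wauto} C.~Wendl, \emph{Automatic transversality and orbifolds of punctured holomorphic curves in dimension four}, Comment. Math. Helv. \textbf{85} (2010).

\bibitem[W13a]{W13a} C.~Wendl, \emph{A hierarchy of local symplectic filling obstructions for contact $3$-manifolds}, Duke Math. J. \textbf{162} (2013).

\bibitem[W13b]{W13b} C.~Wendl, \emph{Non-exact symplectic cobordisms between contact $3$-manifolds}, J. Differential Geom. \textbf{95} (2013).

\end{thebibliography}

\end{document}
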